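\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[body={16cm,24cm}]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{rem}{\bf Remark}[section]
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Finite-band solutions from an arbitrary window]
{Quasi-periodic finite-band solutions to the focusing nonlinear
Schr\"odinger equation: the direct problem on an arbitrary window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genus-$N$ solution of the focusing nonlinear Schr\"odinger (NLS) equation is
generated by a Riemann--Hilbert (RH) problem whose data are a main spectrum and
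$N+1$ phases. Shepelsky, Karpenko, Bogdanov and Prilepsky retrieved the phases
of a periodic solution from the scattering coefficients of one full period. We
solve this problem for every finite-band solution, periodic or not, observed on
an interval of any length. The values of the scattering coefficients at $7N+6$
real points determine both the main spectrum and the phases, through a linear
system and explicit quadratures. No genericity assumption is needed, and the
reconstruction is Lipschitz stable under $L^1$ noise. We also prove that on a
short interval $N+1$ values of the solution determine the phases when the main
spectrum is known, and $2N+2$ values determine both when only a bound on the
spectrum is known. These two numbers, and the corresponding stability exponents
$N$ and $2N+1$, are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Finite-band solutions entered the theory of integrable equations in the 1970s as
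the nonlinear counterparts of finite sums of harmonics. For the focusing NLS
equation
\begin{equation}\label{nls}
iq_t+q_{xx}+2|q|^2q=0
\end{equation}
they were constructed by Its and Kotlyarov \cite{IK}; see also
\cite{Pre,BBEIM,GH}. A solution of genus $N$ can be generated by an RH problem
on $N+1$ arcs \cite{KS}. The endpoints of the arcs form the \emph{main
spectrum}, and the jump across each arc contains one real constant, its
\emph{phase}.

This parametrization has been proposed as a way to encode data in optical fibres
\cite{Kam}. The receiver then faces the \emph{direct problem}: to find the
parameters from the signal observed, at a fixed $t$, on a finite window
$0\le x\le\ell$.

For periodic signals the problem was solved by Shepelsky, Karpenko, Bogdanov and
Prilepsky \cite[Theorem 4.5]{SKBP}, who built on the treatment of periodic
problems by the Fokas method in \cite{DFL,FL}. They express the phases through
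the scattering coefficients $a(z)$, $b(z)$ of the windowed signal. The window
must be a period, and $a$, $b$ are needed along the arcs in the complex plane.
Some genericity conditions on the zeros of $a$ and on the arcs are also imposed.
The numerical transform for finite-band signals in \cite{WP} and the inverse
spectral theory of \cite{BKTWZ}, which allows infinite genus, likewise rest on
the monodromy matrix of a period. The recent scattering theory of \cite{GJZZ}
concerns data on the whole line with prescribed oscillatory backgrounds.

Periodicity is exceptional, since it requires the wave numbers of the solution
to be commensurable. For a quasi-periodic signal on a finite window, the phases
have been found approximately, for a fixed main spectrum, by a trained neural
network \cite{Bog}. Classical finite-gap theory expresses the spectral data
through high derivatives of $q$ at a point \cite{GH}, but such formulas cannot
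be applied to sampled or noisy data. We know of no exact reconstruction from the
scattering coefficients of a window that is not a period.

In this paper we prove three results, valid for all finite-band solutions.
\begin{enumerate}
\item For any $\ell>0$, the values of $a$ and $b$ at any $7N+6$ points of a real
interval shorter than $\pi/\ell$ determine the main spectrum and the phases.
The reconstruction is explicit, and its error is bounded by a constant times
the $L^1$ norm of the noise (Theorems \ref{main} and \ref{noise}).
\item On a short window, any $N+1$ values of $q$ determine the phases if the
main spectrum is known. Any $2N+2$ values determine the spectrum and the phases
if the spectrum lies in a known disc. Neither number can be lowered (Theorems
\ref{samples} and \ref{sharp}).
\item As $\ell\to0$, the stability constants of these two problems grow like
$\ell^{-N}$ and $\ell^{-2N-1}$. Both exponents are attained for every main
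spectrum (Theorems \ref{stab} and \ref{sharp}).
\end{enumerate}
These results have linear prototypes in the theory of exponential sums:
reconstruction from finitely many Fourier coefficients \cite{PPD,DP}, Prony's
method, and inequalities of Tur\'an type \cite{Naz}. The polynomial Lax matrix
and its relation to the Abel map, on which we rely, are classical
\cite{Pre,BBEIM,GH}. The main new ingredients are a bound on the number of real
zeros of an expression built from the transfer matrix (Proposition \ref{zeros})
and a differential inequality of optimal order for the difference of two
solutions (Proposition \ref{ineq}).

Section \ref{sec:inv} recalls the inverse problem. Section \ref{sec:sketch}
describes the method, and Section \ref{sec:details} justifies it. Section
\ref{sec:evol} treats data taken at other times. Point samples and the optimal
exponents are the subject of Section \ref{sec:samples}, and Section
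\ref{sec:ex} contains examples in closed form.

\section{The inverse problem and the polynomial Lax matrix}\label{sec:inv}

Throughout, $n=N+1$, $f^*(z)=\overline{f(\bar z)}$, and $\sigma_1,\sigma_2,\sigma_3$
are the Pauli matrices. For a polynomial, $\|\cdot\|$ is the Euclidean norm of
its coefficients. The distance on $\mathbb T^n=(\R/2\pi\mathbb Z)^n$ is written
$|\phi-\tilde\phi|$.

Let $z_0,\dots,z_N$ be distinct points with $\Im z_j>0$. Let $\Sigma$ be a union
of disjoint smooth simple arcs $\Sigma_j$, each symmetric about $\R$ and
oriented from $\bar z_j$ to $z_j$, with the $+$ side on the left. If the
$\Re z_j$ are distinct, vertical segments are the usual choice. Given
$\phi\in\mathbb T^n$, we seek a matrix $\Psi(x,t,z)$ that is analytic in
$\C\setminus\Sigma$, has continuous boundary values away from the endpoints, is
$O(|z-e|^{-1/4})$ at each endpoint $e$, and satisfies
\begin{equation}\label{RH}
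\begin{aligned}
&\Psi^+=\Psi^-\begin{pmatrix}0&ie^{-i(\phi_j+2zx+4z^2t)}\\
ie^{i(\phi_j+2zx+4z^2t)}&0\end{pmatrix},&& z\in\Sigma_j,\\
&\Psi=I+\Psi_1(x,t)z^{-1}+O(z^{-2}),&& z\to\infty .
\end{aligned}
\end{equation}

\begin{prop}[\cite{BBEIM,KS}; see {\cite[Section 2]{SKBP}}]\label{known}
Problem \eqref{RH} has a unique solution. It satisfies $\det\Psi=1$ and
$\overline{\Psi(\bar z)}=\sigma_2\Psi(z)\sigma_2$. It is expressed by theta
functions and, in particular, is continuous in $\phi$. The function
$q=2i[\Psi_1]_{12}$ solves \eqref{nls}, and
$\Phi=\Psi e^{-i(zx+2z^2t)\sigma_3}$ solves
\begin{equation}\label{ZS}
\Phi_x=U\Phi,\qquad U=\begin{pmatrix}-iz&q\\-\bar q&iz\end{pmatrix}.
\end{equation}
\end{prop}

We call $q=q(x,t;\phi)$ a \emph{finite-band solution of genus $N$}. Except in
Section \ref{sec:evol}, we set $t=0$ and omit it. Put
\[
P(z)=\prod_{j=0}^N(z-z_j)(z-\bar z_j),\qquad w=\sqrt P,
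\]
where $w$ is analytic off $\Sigma$ and $w\sim z^n$ at infinity. Let $\cL_d$ be
the real affine space, of dimension $3d$, of matrices
\begin{equation}\label{Ld}
\begin{pmatrix}F&ig\\-ig^*&-F\end{pmatrix},\qquad
F\in\R[z]\ \text{monic of degree }d,\quad g\in\C[z],\ \deg g<d .
\end{equation}
These matrices are Hermitian for real $z$. The following fact is standard.

\begin{prop}\label{lax}
The matrix $L(x,z)=w\Psi\sigma_3\Psi^{-1}$ belongs to $\cL_n$ for every $x$. Its
entries satisfy $F^2+gg^*=P$ and $g=q(x)z^N+\dots$. Moreover $L_x=[U,L]$, that is,
\begin{equation}\label{flow}
F_x=i(\bar qg-qg^*),\qquad g_x=-2izg+2iqF .
\end{equation}
\end{prop}

\begin{proof}
Both $w$ and $\Psi\sigma_3\Psi^{-1}$ change sign across $\Sigma$, and their
product is bounded at the endpoints. Hence $L$ is a polynomial. Its leading
coefficients follow from
$\Psi\sigma_3\Psi^{-1}=\sigma_3+[\Psi_1,\sigma_3]/z+\dots$. For large real $z$
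we have $\Psi\in SU(2)$ and $w\in\R$, so $L$ is Hermitian. Finally,
$\det L=-P$, and $L=w\Phi\sigma_3\Phi^{-1}$ gives $L_x=[U,L]$.
\end{proof}

Since $q$ is a coefficient of $g$, \eqref{flow} is an autonomous polynomial
system on $\cL_n$. Thus $q(x)$ is a smooth function of $x$ and $L(0,\cdot)$.
We shall use two algebraic facts.
\begin{itemize}
\item[(F1)] The polynomials $F,g,g^*$ have no common zero, because the zeros of
$P$ are simple. Commuting traceless $2\times2$ matrices are proportional. Hence
a traceless polynomial matrix commuting with $L$ is a polynomial multiple of
$L$, and it vanishes if its degree is less than $n$.
\item[(F2)] If $\deg F=n$, $\deg h\le n$, and $F,h$ are coprime, then every
polynomial of degree less than $2n$ equals $FX+hY$ with $\deg X,\deg Y<n$. This
holds over $\R$ and over $\C$.
\end{itemize}

\section{Direct problem on an arbitrary window: a sketch}\label{sec:sketch}

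Fix $\ell>0$. Let $T(x,z)$ be the solution of \eqref{ZS} with $T(0,z)=I$. Then
\begin{equation}\label{T}
T(z):=T(\ell,z)=\begin{pmatrix}e^{-iz\ell}a(z)&-e^{-iz\ell}b(z)\\
e^{iz\ell}b^*(z)&e^{iz\ell}a^*(z)\end{pmatrix},
\end{equation}
where $a,b$ are the scattering coefficients of $q|_{[0,\ell]}$ extended by zero.
These are the input data of \cite{SKBP}. By Proposition \ref{lax},
$L(x,z)=T(x,z)L(0,z)T(x,z)^{-1}$. In particular,
\begin{equation}\label{GR}
L(\ell,z)\,T(z)=T(z)\,L(0,z).
\end{equation}

If $\ell$ is a period, then $T$ commutes with $L(0,\cdot)$, and the spectral data
can be read from the eigenvectors of $T$. For other $\ell$ this is no longer
possible. However, \eqref{GR} remains \emph{linear} in the two polynomial
matrices, provided that we treat them as independent unknowns. We therefore
choose real nodes $\zeta_1<\dots<\zeta_M$ and look for $A,B\in\cL_d$ such that
\begin{equation}\label{sys}
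B(\zeta_k)=T(\zeta_k)A(\zeta_k)T(\zeta_k)^{-1},\qquad k=1,\dots,M .
\end{equation}
Since $T(\zeta_k)\in SU(2)$, this is a system of $3M$ real linear equations in
$6d$ real unknowns. The main spectrum does not enter it.

In Step 1 we show that \eqref{sys} has no spurious solutions. Such a solution
would define an angle $\theta(z)$ that lies in $2\pi\mathbb Z$ at the nodes.
Although $\theta$ is transcendental, its derivative is algebraic, and this
limits the number of nodes. Step 1 yields $L(0,\cdot)$, and hence the main
spectrum. In Step 2 we pass from $L(0,\cdot)$ to the phases, which appear as the
endpoint values of a scalar function with an explicit logarithmic derivative.

\section{Direct problem on an arbitrary window: details}\label{sec:details}

\subsection{Step 1: from the scattering coefficients to the Lax matrix}

We identify the traceless Hermitian matrices with $\R^3$ by means of the Pauli
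basis. The scalar and vector products are then
\[
X\cdot Y=\tfrac12\tr XY,\qquad X\times Y=\tfrac1{2i}[X,Y].
\]
In this subsection $z$ is real, a prime denotes $d/dz$, and $\sqrt P>0$. Write
$L_0=L(0,\cdot)$ and $L_1=L(\ell,\cdot)$. The map $\cR(z)X=T(z)XT(z)^{-1}$ is a
rotation, $L_1=\cR L_0$, and $|L_0|^2=|L_1|^2=P$.

By \eqref{ZS}, $T^{-1}T'=-i\Omega$, where
$\Omega=\int_0^\ell T(x,z)^{-1}\sigma_3T(x,z)\,dx$. Therefore
\begin{equation}\label{Rprime}
\cR'X=\cR(2\Omega\times X).
\end{equation}
The component of $\Omega$ along $L_0$ is given by a polynomial:
\begin{equation}\label{Pi}
\Omega\cdot L_0=\int_0^\ell\sigma_3\cdot L(x,z)\,dx
=\int_0^\ell F(x,z)\,dx=:\Pi(z).
\end{equation}
Here $\Pi=\ell z^n+\dots$, and $|\Pi|\le\ell\sqrt P$ because $F^2\le P$.

\begin{prop}\label{zeros}
Let $A,B$ be $\R^3$-valued polynomials of degree at most $N$, not both zero. If
$E=B-\cR A$ vanishes at real points $\zeta_1<\dots<\zeta_M$, then
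\[
M\le 7N+5+\frac{\ell}{\pi}(\zeta_M-\zeta_1).
\]
\end{prop}

\begin{proof}
We may assume that $M\ge2n$.

\emph{1. Two identities.} The functions
\[
E\cdot L_1=B\cdot L_1-A\cdot L_0,\qquad E\cdot(B+\cR A)=|B|^2-|A|^2
\]
are polynomials of degree less than $2n$ with $M$ zeros. Hence
\begin{equation}\label{two}
A\cdot L_0=B\cdot L_1,\qquad |A|=|B|,\qquad\text{and so}\qquad
|L_0\times A|=|L_1\times B| .
\end{equation}
If $L_0\times A\equiv0$, then $A=0$ by (F1), and $B=0$ by \eqref{two}, which is
excluded. Thus $L_0\times A$ and $L_1\times B$ are nonzero vector polynomials.
By \eqref{two} they have the same degree and the same real zeros, with the same
orders. We can therefore write
\[
L_0\times A=cX_0,\qquad L_1\times B=cX_1,
\]
where $c$ is a real scalar polynomial and $X_0,X_1$ are vector polynomials of a
common degree $m$, with $|X_0|=|X_1|>0$ on $\R$. Note that
\begin{equation}\label{degs}
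m+\deg c\le2n-1 .
\end{equation}

\emph{2. The angle.} Put $\nu_i=L_i/\sqrt P$ and $v_i=X_i/|X_i|$ for $i=0,1$, and
put $f=\cR v_0$. The unit vectors $f$ and $v_1$ are orthogonal to
$\nu_1=\cR\nu_0$. So there is a smooth function $\theta:\R\to\R$ with
\[
v_1=f\cos\theta+(\nu_1\times f)\sin\theta .
\]
Differentiation gives
$v_1'\cdot(\nu_1\times v_1)=\theta'+f'\cdot(\nu_1\times f)$. By \eqref{Rprime},
\[
f'\cdot(\nu_1\times f)=(v_0'+2\Omega\times v_0)\cdot(\nu_0\times v_0)
=v_0'\cdot(\nu_0\times v_0)+2\Omega\cdot\nu_0 .
\]
Together with \eqref{Pi}, this yields
\begin{equation}\label{theta}
\theta'=\nu_1\cdot(v_1\times v_1')-\nu_0\cdot(v_0\times v_0')-\frac{2\Pi}{\sqrt P}.
\end{equation}

\emph{3. Critical points of $\theta$.} Since
$v_i\times v_i'=(X_i\times X_i')/|X_i|^2$, we have
\[
\sqrt P\,|X_0|^2\,\theta'
=L_1\cdot(X_1\times X_1')-L_0\cdot(X_0\times X_0')-2\Pi|X_0|^2 .
\]
The last term on the right has degree exactly $n+2m$, and the other two have
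smaller degree. Hence $\theta'$ has at most $n+2m$ real zeros.

\emph{4. Variation of $\theta$.} By Crofton's formula \cite{San}, the length of a
curve on the unit sphere is $\pi$ times the mean number of its intersections
with a great circle. For almost every unit vector $\xi$, the polynomial
$\xi\cdot X_i$ is nonzero and so has at most $m$ zeros. Hence
$\int_\R|v_i'|\,dz\le\pi m$, and \eqref{theta} gives
\[
\int_{\zeta_1}^{\zeta_M}|\theta'|\,dz\le2\pi m+2\ell(\zeta_M-\zeta_1).
\]

\emph{5. The count.} We have $L_1\times E=c\,|X_0|\,(v_1-f)$. Thus
$\theta\in2\pi\mathbb Z$ at each node where $c\ne0$, and there are at least
$M-\deg c$ such nodes. Between two consecutive ones, either $\theta'$ vanishes,
by Rolle's theorem, or $\theta$ changes by at least $2\pi$. Therefore
\[
M-\deg c-1\le(n+2m)+m+\frac\ell\pi(\zeta_M-\zeta_1).
\]
By \eqref{degs}, $1+n+3m+\deg c\le7n-2=7N+5$.
\end{proof}

\begin{rem}
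The proof uses only $L\in\cL_n$, $L_x=[U,L]$, and the absence of common zeros of
the entries of $L$. It therefore applies to potentials with these properties
even when $P$ has multiple zeros.
\end{rem}

\subsection{Step 2: from the Lax matrix to the phases}

This step is a form of Abel's theorem. We give a version that produces the
constants of \eqref{RH} modulo $2\pi$ for every $L$. It allows $q(0)=0$, and it
allows auxiliary eigenvalues that are multiple or lie on $\Sigma$.

Let $x=0$. For $|\tau|=1$ put
\[
F_\tau=F-i\tau g^*,\qquad G_\tau=ig-2\tau F+i\tau^2g^* .
\]
At an endpoint $e$ of $\Sigma$, the polynomial $\tau\mapsto G_\tau(e)$ is nonzero
by (F1), and its discriminant is $4P(e)=0$. So, apart from at most $2n$ values
of $\tau$, we have $G_\tau(e)\ne0$ at all $2n$ endpoints. Fix such a $\tau$.
(The choice $\tau=1$ corresponds to the Dirichlet condition used in
\cite{BKTWZ}.) Let $\mu_1,\dots,\mu_n$ be the zeros of $G_\tau$, listed with
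multiplicity, and put
\[
S(z)=\sum_{k=1}^n\frac{F_\tau(\mu_k)}{z-\mu_k}.
\]
This is the proper part of the rational function $F_\tau G_\tau'/G_\tau$. Choose
disjoint simple paths $\Gamma_e$ from $\infty$ to the endpoints $e$, which avoid
the $\mu_k$ and meet $\Sigma$ only at $e$. For a complex polynomial $p$ of degree
less than $N$ (so $p=0$ if $N=0$), define
\[
I_e(p)=\int_{\Gamma_e}\frac{S(z)+p(z)}{w(z)}\,dz .
\]

\begin{prop}\label{phases}
The real linear system
\begin{equation}\label{psys}
\Re I_e(p)=0,\qquad e\in\{z_0,\bar z_0,\dots,z_N,\bar z_N\},
\end{equation}
has exactly one solution $p$, and
\begin{equation}\label{phi}
e^{-i\phi_j}=-\tau\exp I_{z_j}(p),\qquad j=0,\dots,N .
\end{equation}
\end{prop}

\begin{proof}
Let $Y=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)\Psi$. Denote
its first row by $(\psi_1,\psi_2)$, and put $\rho=\psi_2/\psi_1$. The first row of
$wY\sigma_3Y^{-1}$ is $(F_\tau,G_\tau)$. Since $\det Y=1$, this means that
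\begin{equation}\label{prod}
\frac{G_\tau}{w}=-2\psi_1\psi_2,\qquad
\frac{F_\tau}{w}=1+2\psi_2Y_{21}=-1+2\psi_1Y_{22}.
\end{equation}
We claim that $w\rho'/\rho=S+p$ for some $p$ of degree less than $N$.

On $\Sigma_j$ we have $\psi_1^+=ie^{i\phi_j}\psi_2^-$ and
$\psi_2^+=ie^{-i\phi_j}\psi_1^-$. So $\rho^+\rho^-$ is constant there, and
$w\rho'/\rho$ has no jump. The jump of $Y$ is constant, so $Y$ continues
analytically through each open arc from either side. Points of the open arcs can
therefore be treated like points off $\Sigma$.

By \eqref{prod} and $\det Y=1$, exactly one of $\psi_1,\psi_2$ vanishes at a zero
$\mu$ of $G_\tau$, and it does so to the same order $k$ as $G_\tau$. If it is
$\psi_2$, then $w(\mu)=F_\tau(\mu)$. If it is $\psi_1$, then
$w(\mu)=-F_\tau(\mu)$. In both cases $w\rho'/\rho$ has a simple pole with residue
$kF_\tau(\mu)$. It has no other poles away from the endpoints.

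To treat the endpoints, let $\kappa_j=((z-z_j)/(z-\bar z_j))^{1/4}$, with its cut
on $\Sigma_j$ and $\kappa_j(\infty)=1$. Then $\kappa_j^+=i\kappa_j^-$. The
functions $\psi_1\pm e^{i\phi_j}\psi_2$ are multiplied by $\pm i$ across
$\Sigma_j$. By the bound on $\Psi$ at the endpoints,
\[
\psi_1\pm e^{i\phi_j}\psi_2=\kappa_j^{\pm1}\alpha_\pm ,
\]
with $\alpha_\pm$ analytic in a neighbourhood of the closed arc. The product
$\psi_1\psi_2=-G_\tau/(2w)$ is unbounded at both endpoints, so
$\alpha_-(z_j)\ne0$ and $\alpha_+(\bar z_j)\ne0$. The formula
\[
\rho=e^{-i\phi_j}\,\frac{\kappa_j^2\alpha_+-\alpha_-}{\kappa_j^2\alpha_++\alpha_-}
\]
now shows that $w\rho'/\rho$ is bounded at the endpoints, and that
\begin{equation}\label{ends}
\rho(z_j)=-e^{-i\phi_j},\qquad \rho(\bar z_j)=e^{-i\phi_j}.
\end{equation}

At infinity $\rho=\tau+O(1/z)$, so $w\rho'/\rho=O(z^{N-1})$. The claim follows by
Liouville's theorem. Integration along $\Gamma_e$ gives
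$\rho(e)=\tau\exp I_e(p)$, and \eqref{ends} yields \eqref{psys} and \eqref{phi}.

For uniqueness, let $p_0$ be the difference of two solutions. The differential
$p_0\,dz/w$ is holomorphic on the compact surface $w^2=P(z)$. The complement of
$\bigcup\Gamma_e$ in the Riemann sphere is a disc without branch points. Hence
every cycle on the surface is homologous to a combination of lifts of the
$\Gamma_e$. All periods of $p_0\,dz/w$ are then purely imaginary, and the Riemann
bilinear relations give $p_0=0$.
\end{proof}

To handle noisy data we need to know that every nearby matrix comes from
\eqref{RH}. Put $\cM_P=\{L\in\cL_n:\det L=-P\}$. That such isospectral sets are
tori is classical \cite{Pre}. We include a proof for the present
parametrization. Its use of critical points follows the proofs of the maximal
amplitude formula in \cite{BT,Wri}.

\begin{prop}\label{torus}
The set $\cM_P$ is a compact $n$-dimensional manifold, and
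$\phi\mapsto L(0,\cdot)$ is a homeomorphism of $\mathbb T^n$ onto $\cM_P$.
There are $\varepsilon_0,C>0$, depending only on $\Sigma$, with the following
property. If $L\in\cM_P$, $\tilde L\in\cL_n$ and
$\|L-\tilde L\|\le\varepsilon_0$, then $\tilde L$ is the Lax matrix of a genus-$N$
solution on slightly deformed arcs, and
\begin{equation}\label{lip}
\max_j|z_j-\tilde z_j|+|\phi-\tilde\phi|\le C\|L-\tilde L\| .
\end{equation}
For $\tilde L\in\cM_P$, with the same arcs, \eqref{lip} holds without the
smallness condition.
\end{prop}

\begin{proof}
Compactness follows from $F^2+|g|^2=P$ on $\R$. Write $g=g_1+ig_2$ with real
polynomials $g_1,g_2$. The differential of $-\det L$ is
\begin{equation}\label{dP}
2(F\dot F+g_1\dot g_1+g_2\dot g_2).
\end{equation}
By (F1), some real combination of $g_1$ and $g_2$ is coprime to $F$. By (F2),
\eqref{dP} then has rank $2n$, so $\cM_P$ is a manifold of dimension $n$. The map
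$\phi\mapsto L$ is continuous, and it is injective by Proposition \ref{phases}.
Its image is compact, and it is open by invariance of domain. It remains to show
that the image meets every component.

On a given component, take a maximum point $L$ of $\Re q$, where $q$ is the
coefficient of $z^N$ in $g$. For real $\zeta$, the polynomial
$\dot L(z)=i[L(\zeta),L(z)]/(z-\zeta)$ satisfies $\tr L\dot L=0$, so it is tangent
to $\cM_P$. Along it, $\Re\dot q=2\Im g(\zeta)$. Hence $g$ is real. Then
$P=(F-ig)(F+ig)$ forces $F-ig=\prod_j(z-e_j)$ with $e_j\in\{z_j,\bar z_j\}$. This
$L$ arises from
\[
\Psi=\frac12\begin{pmatrix}\kappa+\kappa^{-1}&\kappa-\kappa^{-1}\\
\kappa-\kappa^{-1}&\kappa+\kappa^{-1}\end{pmatrix},\qquad
\kappa=\prod_{e_j=z_j}\kappa_j\prod_{e_j=\bar z_j}\kappa_j^{-1},
\]
which solves \eqref{RH} at $x=t=0$ with $\phi_j=0$ if $e_j=z_j$, and $\phi_j=\pi$
otherwise. So the map is onto.

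Now let $\tilde L$ vary near a point of $\cM_P$. The zeros of $\det\tilde L$ stay
simple and nonreal, and they are real-analytic in $\tilde L$. By what we have just
proved, $\tilde L$ has phases, and they are given by Proposition \ref{phases}. We
may keep $\tau$ fixed and move the arcs and paths only near their ends. Each
$I_e$ is half the integral over a fixed contour that comes from infinity along
$\Gamma_e$, circles $e$, and returns on the other sheet. Thus the coefficients of
\eqref{psys} are real-analytic in $\tilde L$. The system has full column rank, so
$p$ and $\tilde\phi$ are real-analytic too. Compactness of $\cM_P$ gives
\eqref{lip}. The last assertion follows because $\mathbb T^n$ is bounded.
\end{proof}

\subsection{The reconstruction algorithm}

The two steps combine as follows.

\begin{theorem}\label{main}
Let $q$ be any finite-band solution, of genus $N\le N_0$, and let $\ell>0$. Let
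$\zeta_1<\dots<\zeta_M$ be real nodes with
\begin{equation}\label{nodes}
M>7N_0+5+\frac\ell\pi(\zeta_M-\zeta_1).
\end{equation}
Form the linear system \eqref{sys} from the numbers $a(\zeta_k)$, $b(\zeta_k)$.
Then:
\begin{enumerate}
\item The least $d$ for which \eqref{sys} is solvable is $d=N+1$.
\item For this $d$ the solution is unique, namely $A=L(0,\cdot)$,
$B=L(\ell,\cdot)$.
\item The main spectrum is the set of zeros of $\det A$. The phases associated
with the arcs $\Sigma$ are obtained from $A$ by \eqref{psys} and \eqref{phi}.
\end{enumerate}
\end{theorem}

\begin{proof}
A solution with $d\le N$ would contradict Proposition \ref{zeros}. For $d=N+1$,
\eqref{GR} provides a solution. The difference of two solutions has degree at
most $N$, so it vanishes by Proposition \ref{zeros}. The last statement follows
from Propositions \ref{lax} and \ref{phases}.
\end{proof}

\begin{rem}
Condition \eqref{nodes} involves no information on the main spectrum. It holds
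for any $7N_0+6$ nodes in an interval shorter than $\pi/\ell$. It also holds for
$14N_0+10$ equally spaced nodes with step $\pi/(2\ell)$. The factor $1/\pi$
cannot be decreased (Section \ref{sec:ex}). No method can use fewer than $N+1$
nodes, since an open subset of $\cL_n\cong\R^{3n}$ admits no continuous
injection into $SU(2)^M$ when $M<n$.
\end{rem}

The data in \eqref{sys} are defined for every integrable signal, so the
algorithm can be applied in the presence of noise.

\begin{theorem}\label{noise}
Fix $\Sigma$, $\ell$, and nodes satisfying \eqref{nodes} with $N_0=N$. There are
$\eta_0,C>0$ such that the following holds for all $\phi\in\mathbb T^n$. Let
$\hat q\in L^1(0,\ell)$ and
$\eta=\|\hat q-q(\cdot\,;\phi)\|_{L^1(0,\ell)}\le\eta_0$. Then \eqref{sys}, with
$d=N+1$ and the transfer matrix $\hat T$ of $\hat q$, has a unique least-squares
solution $(\hat A,\hat B)$. The matrix $\hat A$ is the Lax matrix of a genus-$N$
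solution, and its main spectrum and phases satisfy
\[
\max_j|\hat z_j-z_j|+|\hat\phi-\phi|\le C\eta .
\]
\end{theorem}

\begin{proof}
For real $z$ the transfer matrices are unitary, and
\[
\hat T(\ell,z)-T(\ell,z)
=\int_0^\ell\hat T(\ell,z)\hat T(x,z)^{-1}(\hat U-U)\,T(x,z)\,dx .
\]
So this difference has operator norm at most $\eta$, and the coefficients of
\eqref{sys} change by $O(\eta)$. The exact system is consistent and has full
column rank. Its least singular value is continuous in $\phi$, and hence is
bounded below on $\mathbb T^n$. It follows that $\|\hat A-L(0,\cdot)\|\le C\eta$
for small $\eta$. Now apply Proposition \ref{torus}.
\end{proof}

\section{Evolution}\label{sec:evol}

By \cite{KS} (see \cite[Proposition 2.2]{SKBP}), there are explicit real
constants $f_0,g_0$ and vectors $C^f,C^g\in\R^n$, depending only on $\Sigma$,
such that
\[
q(x,t;\phi)=e^{2if_0x+2ig_0t}\,q(0,0;\phi+C^fx+C^gt).
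\]
The substitution $\Psi\mapsto e^{ic\sigma_3/2}\Psi e^{-ic\sigma_3/2}$ multiplies
$q$ by $e^{ic}$ and subtracts $c$ from every phase. Hence
\begin{equation}\label{shift}
q(x+x_0,t+t_0;\phi)=q(x,t;\phi+Kx_0+\omega t_0),
\end{equation}
where $K_j=C^f_j-2f_0$ and $\omega_j=C^g_j-2g_0$.

Suppose that the signal is observed on $[x_0,x_0+\ell]$ at time $t_0$. Theorem
\ref{main} then returns the main spectrum and the vector
$\phi+Kx_0+\omega t_0$. Once the spectrum is known, $K$ and $\omega$ can be
computed, and $\phi$ follows by subtraction.

\section{Point samples and optimal stability}\label{sec:samples}

Let $q,\tilde q$ be solutions of genus $N$ whose main spectra lie in the disc
$|z|\le r$, and put $u=q-\tilde q$. Quantities belonging to $\tilde q$ carry a
tilde. We treat two cases together:
\[
\text{Case I: }\ \tilde P=P,\ \ m=n;\qquad\qquad
\text{Case II: }\ \tilde P\text{ arbitrary},\ \ m=2n .
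\]

\subsection{A differential inequality for $u$}

The scaling $q\mapsto r^{-1}q(x/r)$, $L\mapsto r^{-n}L(x/r,rz)$ allows us to take
$r=1$ in this subsection. Put $J_k(x)=\max_{0\le i<k}|u^{(i)}(x)|$.

\begin{prop}\label{ineq}
For all real $x$,
\[
|u^{(m)}(x)|\le C_NJ_m(x),\qquad
\|L(x,\cdot)-\tilde L(x,\cdot)\|\le C_PJ_m(x),
\]
where $C_N$ depends only on $N$, and $C_P$ only on $P$.
\end{prop}

\begin{proof}
Expand at infinity:
\[
\gamma=\frac gw=\sum_{k\ge1}\gamma_kz^{-k},\qquad
s=\frac Fw=1+\sum_{k\ge1}s_kz^{-k}.
\]
On $\R$ we have $F^2+|g|^2=P\le(1+|z|)^{2n}$. So each $\gamma_k$ and $s_k$, and
each Laurent coefficient of $w$, is bounded in terms of $N$ and its index. Since
$s^2+\gamma\gamma^*=1$, the coefficient $s_k$ is a universal polynomial in
$\gamma_i,\bar\gamma_i$ with $i<k$. From \eqref{flow} we obtain the usual
recursion of the NLS hierarchy \cite{GH},
\[
\gamma_1=q,\qquad \gamma_{k+1}=\tfrac i2\,\partial_x\gamma_k+qs_k .
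\]
It follows that
\begin{equation}\label{jet}
(q,q_x,\dots,\partial_x^{k-1}q)=\mathcal H_k(\gamma_1,\dots,\gamma_k),
\end{equation}
where $\mathcal H_k$ is a universal triangular polynomial map of $\R^{2k}$ with a
polynomial inverse. Put $d_k=\max_{i\le k}|\gamma_i-\tilde\gamma_i|$ and $d_0=0$.
For $k\le2n+1$ we then have, with $C$ depending only on $N$,
\[
C^{-1}d_k\le J_k\le Cd_k,\qquad |s_k-\tilde s_k|\le Cd_{k-1}.
\]
So it suffices to prove that $d_{m+1}\le C_Nd_m$ and
$\|L-\tilde L\|\le C_Pd_m$.

\emph{Case I.} The function $g-\tilde g=w(\gamma-\tilde\gamma)$ is a polynomial.
Its coefficient of $z^{-1}$, which equals
$\gamma_{n+1}-\tilde\gamma_{n+1}+O(d_n)$, must vanish. This gives the first
bound. The coefficients of the nonnegative powers of $z$ in
$w(\gamma-\tilde\gamma)$ and in $F-\tilde F=w(s-\tilde s)$ are $O(d_n)$. This
gives the second.

\emph{Case II.} Consider instead the polynomial
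\begin{equation}\label{H}
H=F\tilde g-\tilde Fg
=w\tilde w\,\bigl[(s-\tilde s)\tilde\gamma-\tilde s(\gamma-\tilde\gamma)\bigr].
\end{equation}
Its coefficient of $z^{-1}$ equals
$\tilde\gamma_{2n+1}-\gamma_{2n+1}+O(d_{2n})$ and vanishes, which gives the first
bound. The nonnegative powers give $\|H\|\le Cd_{2n}$.

Now $H=FY-gX$, where $X=\tilde F-F$ is real, $Y=\tilde g-g$, and both have degree
less than $n$. The real-linear map $(X,Y)\mapsto FY-gX$ is injective. Indeed,
$FY=gX$ implies $FY^*=g^*X$, so $F$ divides $X$ by (F1), and then $X=Y=0$. As
$L$ ranges over the compact set $\cM_P$, we get $\|L-\tilde L\|\le C_P\|H\|$.
\end{proof}

The next step is a disconjugacy argument of de la Vall\'ee Poussin type
\cite{Cop}. We write $u[x_1,\dots,x_k]$ for divided differences.

\begin{prop}\label{divdiff}
There are $c_N\in(0,1]$ and $C_N$ such that, for $\ell\le c_N$ and any distinct
$x_1,\dots,x_m\in[0,\ell]$,
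\[
J_m(0)\le C_N\max_{1\le k\le m}\bigl|u[x_1,\dots,x_k]\bigr| .
\]
\end{prop}

\begin{proof}
By Proposition \ref{ineq} and Gronwall's inequality, $J_{m+1}(x)\le CJ_m(0)$ on
$[0,1]$. Hence $|u^{(k)}(x)-u^{(k)}(0)|\le C\ell J_m(0)$ for $k<m$ and
$x\in[0,\ell]$. By the Hermite--Genocchi formula, $k!\,u[x_1,\dots,x_{k+1}]$ is
the mean of $u^{(k)}$ with respect to a probability measure on $[0,\ell]$.
Therefore
\[
J_m(0)\le(m-1)!\max_k|u[x_1,\dots,x_k]|+C\ell J_m(0).
\]
Choose $c_N$ so that $Cc_N\le1/2$.
\end{proof}

\subsection{Uniqueness and stability}

If $u$ vanishes at $m$ points of such a window, the last two propositions give
$L(0,\cdot)=\tilde L(0,\cdot)$. Undoing the scaling, we obtain the following.

\begin{theorem}\label{samples}
Let $q,\tilde q$ be solutions of genus $N$ with main spectra in $|z|\le r$, and
let $\ell\le c_N/r$. Suppose that one of the following holds:
\begin{enumerate}
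\item The main spectra coincide, and $q=\tilde q$ at $N+1$ distinct points of
$[0,\ell]$.
\item $q=\tilde q$ at $2N+2$ distinct points of $[0,\ell]$.
\end{enumerate}
Then $q\equiv\tilde q$. The two solutions have the same main spectrum and, for
the same arcs, the same phases.
\end{theorem}

Write $\langle u\rangle_\ell=\ell^{-1}\int_0^\ell|u|\,dx$ for the mean error on
the window.

\begin{theorem}\label{stab}
Fix $\Sigma$ and $r>\max_j|z_j|$. There is $C=C(\Sigma,r)$ such that the
following hold for $q=q(\cdot\,;\phi)$ and all $\phi\in\mathbb T^n$.
\begin{enumerate}
\item If $\tilde q$ has the same arcs and has phases $\tilde\phi$, then for every
$\ell>0$
\begin{equation}\label{st1}
|\phi-\tilde\phi|\le C\,(1+\ell^{-N})\,\langle q-\tilde q\rangle_\ell .
\end{equation}
\item If $\tilde q$ is any solution of genus $N$ with main spectrum in
$|z|\le r$, then for $\ell\le c_N/r$
\begin{equation}\label{st2}
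\|L(0,\cdot)-\tilde L(0,\cdot)\|\le C\,\ell^{-2N-1}\langle q-\tilde q\rangle_\ell .
\end{equation}
When the right-hand side is small, it also bounds, up to a constant, the errors
in the main spectrum and the phases, in the sense of \eqref{lip}.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r=1$ and first let $\ell\le c_N$. Apply Proposition \ref{divdiff} with
$x_k=y+(k-1)\ell/m$, where $0\le y\le\ell/m$. This gives
$J_m(0)\le C\ell^{1-m}\sum_k|u(x_k)|$. Averaging over $y$, we find
$J_m(0)\le C\ell^{1-m}\langle u\rangle_\ell$. Propositions \ref{ineq} and
\ref{torus} now give \eqref{st2}, and also \eqref{st1} for $\ell\le c_N$.

If $\ell>c_N$, the window contains at least $\ell/(2c_N)$ non-overlapping
intervals of length $c_N$. By \eqref{shift}, translation does not change
$\phi-\tilde\phi$. So the integral of $|u|$ over each of these intervals is at
least $C^{-1}|\phi-\tilde\phi|$. Summation gives \eqref{st1}.
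\end{proof}

\subsection{Sharpness}

The samples are complex and the phases are real, so a count of parameters
suggests that fewer samples might suffice. This is not so.

\begin{theorem}\label{sharp}
For every $\Sigma$ and every $r>\max_j|z_j|$, the exponents $N$ in \eqref{st1}
and $2N+1$ in \eqref{st2} cannot be decreased (for \eqref{st1} we take $N\ge1$).
Moreover, there is $\ell_0>0$ with the following properties.
\begin{enumerate}
\item For any $N$ points of $[0,\ell_0]$, two different solutions with the arcs
$\Sigma$ agree at these points.
\item For any $2N+1$ points of $[0,\ell_0]$, two different solutions of genus $N$
with main spectra in $|z|<r$ agree at these points.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal Z=\cM_P\times\cM_P$ in Case I, and $\mathcal Z=\cL_n\times\cL_n$ in
Case II. Define
\[
\Xi:\mathcal Z\to\C^{m-1},\qquad
\Xi(L,\tilde L)=(\gamma_k-\tilde\gamma_k)_{k=1}^{m-1}.
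\]
We first find a pair with $L\in\cM_P$ and $\tilde L\ne L$ at which $\Xi=0$ and
$d\Xi$ is onto.

\emph{Case I.} Take $\varepsilon>0$ with $P>\varepsilon^2$ on $\R$. Let $F-ih$,
with $F,h$ real, be the monic polynomial whose zeros are those of
$P-\varepsilon^2$ in the upper half-plane. Then $F^2+h^2=P-\varepsilon^2$,
$\deg h<n$, and $F,h$ are coprime. Set
\[
\tilde F=F,\qquad g=h+i\varepsilon,\qquad\tilde g=h-i\varepsilon .
\]
Both matrices lie in $\cM_P$. Since
$\gamma-\tilde\gamma=2i\varepsilon/w=O(z^{-n})$, we have $\Xi=0$. By \eqref{dP},
for any real polynomials $X,\tilde X$ of degree less than $n$ there are tangent
vectors with
\[
\dot g=X-\frac i\varepsilon(hX\bmod F),\qquad
\dot{\tilde g}=\tilde X+\frac i\varepsilon(h\tilde X\bmod F).
\]
As $h$ is invertible modulo $F$, the difference $\dot g-\dot{\tilde g}$ can be any
complex polynomial of degree less than $n$. The map $\Xi$ is an invertible
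triangular function of the coefficients of $z^{n-1},\dots,z$ in $g-\tilde g$. So
$d\Xi$ is onto.

\emph{Case II.} Define real $F,g$ by $F-ig=\prod_j(z-z_j)$. They are coprime, so
by (F2) there are real $X,Y$ of degree less than $n$ with $FY-gX=1$. Set
$\tilde F=F+\varepsilon X$ and $\tilde g=g+\varepsilon Y$. For small
$\varepsilon>0$, the zeros of $\tilde P$ are simple, nonreal, and lie in $|z|<r$.

For this pair $H\equiv\varepsilon$. If $k$ is the first index with
$\gamma_k\ne\tilde\gamma_k$, then $\deg H=2n-k$ by \eqref{H}. Hence $k=2n$, and
$\Xi=0$. Along a vector in $\ker d\Xi$, the series $\gamma-\tilde\gamma$ and
$s-\tilde s$ and their first variations are all $O(z^{-2n})$. By \eqref{H},
$\dot H$ is then constant in $z$. On the other hand, $H\equiv\varepsilon$ shows
that $F$ and $\tilde F$ are coprime. By (F2), the variations
$\dot H=F\dot{\tilde g}-\tilde F\dot g$ already fill the complex polynomials of
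degree less than $2n$. Thus $\ker d\Xi$ has real codimension at least $4n-2$, and
$d\Xi$ is onto.

\emph{Both cases.} By Proposition \ref{torus}, the pair just constructed and all
nearby pairs in $\mathcal Z$ correspond to two different solutions of genus $N$.
For the pair itself, \eqref{jet} gives $u(x)=O(x^{m-1})$. So
$\langle u\rangle_\ell=O(\ell^{m-1})$, while the left-hand side of \eqref{st1} or
\eqref{st2} is a positive constant. This proves that the exponents are optimal.

Finally, consider the map
\[
(L,\tilde L;x_1,\dots,x_{m-1})\mapsto\bigl(u[x_1,\dots,x_k]\bigr)_{k=1}^{m-1},
\]
which is smooth also where nodes coincide. When all the $x_k$ are $0$, it equals
$(u^{(k)}(0)/k!)_{k=0}^{m-2}$. By \eqref{jet}, it then vanishes at our pair, and
its differential in $(L,\tilde L)$ there is $d\Xi$ followed by an invertible
linear map. By the implicit function theorem, for all sufficiently small
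$x_1,\dots,x_{m-1}$ it vanishes at some nearby pair. For that pair,
$u(x_1)=\dots=u(x_{m-1})=0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Case of $N=0$}

Let $z_0=i\beta$ with a vertical arc. Then $q=\beta e^{-i\phi_0}$, $F=z$ and
$g=q$. Assume $\phi_0\in(0,2\pi)$, $\phi_0\ne\pi$, so that $\tau=1$ is admissible.
We have $G_1=2(i\beta\cos\phi_0-z)$. Its zero $\mu_1$ lies on the arc, and
$F_1(\mu_1)=\beta\sin\phi_0$. The substitution $z=i\beta\cosh y$ gives
\[
I_{z_0}=i\int_0^\infty\frac{\sin\phi_0\,dy}{\cosh y-\cos\phi_0}=i(\pi-\phi_0),
\]
in agreement with \eqref{phi}.

For this solution $U=-iL$, so $T=e^{-i\ell L}$. Thus $T(\zeta)=\pm I$ whenever
$\ell\sqrt{\zeta^2+\beta^2}\in\pi\mathbb Z$. At such nodes every pair $A=B$ solves
\eqref{sys}. There are infinitely many of them, and their spacing tends to
$\pi/\ell$. Hence $1/\pi$ in \eqref{nodes} cannot be replaced by a smaller
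number, even if $7N_0+5$ is increased.

\subsection{Case of $N=1$}

If $q(0)\ne0$, then $g=q(0)(z-\mu)$ at $x=0$. Replacing $\mu$ by $\bar\mu$ and
keeping $F$ changes neither $P$ nor $q(0)$. So one sample leaves the sign of
$\Im\mu$ undetermined. The same sign appears in the genus-one examples of
\cite{SKBP}, where it is fixed by means of the monodromy matrix of a period. By
Theorem \ref{samples}, one more sample at any nearby point fixes it, whether or
not the solution is periodic.

\section{Conclusion}

The direct problem for finite-band solutions of the focusing NLS equation can be
solved exactly without periodicity. The relation between the Lax matrices at the
two ends of a window, imposed at $O(N)$ real points, is a linear system that
determines the genus, the main spectrum and the phases. On short windows we have
also found the least numbers of point samples, $N+1$ and $2N+2$, and the exact
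rates at which stability is lost as the window shrinks.

Some quantitative questions remain open. The number $7N+6$ is shown to be
optimal only up to a constant factor. We have not estimated the dependence of
$c_N$ on $N$, nor that of the stability constants on $N$, the arcs and the
nodes. The numerical performance of the algorithm has not been tested.

\begin{thebibliography}{99}

\bibitem{BBEIM} E.~D. Belokolos, A.~I. Bobenko, V.~Z. Enol'skii, A.~R. Its,
V.~B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable
Equations}, Springer, 1994.

\bibitem{BT} M. Bertola, A. Tovbis, Maximum amplitudes of finite-gap solutions
for the focusing nonlinear Schr\"odinger equation, arXiv:1601.00875.

\bibitem{BKTWZ} G. Biondini, G. Kova\v{c}i\v{c}, A. Tovbis, Z. Wolski, Z. Zhang,
Spectral theory for non-self-adjoint Dirac operators with periodic potentials
and inverse scattering transform for the focusing nonlinear Schr\"odinger
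equation with periodic boundary conditions, \emph{Physica D} \textbf{483} (2025),
134970.

\bibitem{Bog} S. Bogdanov, D. Shepelsky, A. Vasylchenkova, E. Sedov, P.~J. Freire,
S.~K. Turitsyn, J.~E. Prilepsky, Phase computation for the finite-genus solutions
to the focusing nonlinear Schr\"odinger equation using convolutional neural
networks, \emph{Commun. Nonlinear Sci. Numer. Simul.} \textbf{125} (2023), 107311.

\bibitem{Cop} W.~A. Coppel, \emph{Disconjugacy}, Lecture Notes in Math. 220,
Springer, 1971.

\bibitem{DFL} B. Deconinck, A.~S. Fokas, J. Lenells, The implementation of the
unified transform to the nonlinear Schr\"odinger equation with periodic initial
conditions, \emph{Lett. Math. Phys.} \textbf{111} (2021), 17.

\bibitem{DP} N. Derevianko, G. Plonka, Exact reconstruction of extended
exponential sums using rational approximation of their Fourier coefficients,
arXiv:2103.07743.

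\bibitem{FL} A.~S. Fokas, J. Lenells, A new approach to integrable evolution
equations on the circle, \emph{Proc. R. Soc. A} \textbf{477} (2021), 20200605.

\bibitem{GH} F. Gesztesy, H. Holden, \emph{Soliton Equations and Their
Algebro-Geometric Solutions}, Vol.~I, Cambridge University Press, 2003.

\bibitem{GJZZ} T. Grava, R. Jenkins, X. Zhang, Z. Zhang, Direct scattering of the
focusing nonlinear Schr\"odinger equation with step-like oscillatory initial
data, arXiv:2603.02855.

\bibitem{IK} A.~R. Its, V.~P. Kotlyarov, Explicit formulas for solutions of the
nonlinear Schr\"odinger equation, \emph{Dokl. Akad. Nauk Ukrain. SSR Ser. A}
(1976), no.~11, 965--968.

\bibitem{Kam} M. Kamalian, A. Vasylchenkova, D. Shepelsky, J.~E. Prilepsky,
S.~K. Turitsyn, Signal modulation and processing in nonlinear fibre channels by
employing the Riemann--Hilbert problem, \emph{J. Lightwave Technol.} \textbf{36}
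(2018), 5714--5727.

\bibitem{KS} V. Kotlyarov, D. Shepelsky, Planar unimodular Baker--Akhiezer
function for the nonlinear Schr\"odinger equation, \emph{Ann. Math. Sci. Appl.}
\textbf{2} (2017), 343--384.

\bibitem{Naz} F.~L. Nazarov, Local estimates for exponential polynomials and
their applications to inequalities of the uncertainty principle type,
\emph{St. Petersburg Math. J.} \textbf{5} (1994), 663--717.

\bibitem{PPD} M. Petz, G. Plonka, N. Derevianko, Exact reconstruction of sparse
non-harmonic signals from Fourier coefficients, arXiv:2011.13346.

\bibitem{Pre} E. Previato, Hyperelliptic quasi-periodic and soliton solutions of
the nonlinear Schr\"odinger equation, \emph{Duke Math. J.} \textbf{52} (1985),
329--377.

\bibitem{San} L.~A. Santal\'o, \emph{Integral Geometry and Geometric
Probability}, Addison-Wesley, 1976.

\bibitem{SKBP} D. Shepelsky, I. Karpenko, S. Bogdanov, J.~E. Prilepsky, Periodic
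finite-band solutions to the focusing nonlinear Schr\"odinger equation by the
Fokas method: inverse and direct problems, \emph{Proc. R. Soc. A} \textbf{480}
(2024), 20230828. Statements are numbered as in arXiv:2311.16902.

\bibitem{WP} S. Wahls, H.~V. Poor, Fast numerical nonlinear Fourier transforms,
\emph{IEEE Trans. Inform. Theory} \textbf{61} (2015), 6957--6974.

\bibitem{Wri} O.~C. Wright, Sharp upper bound for amplitudes of hyperelliptic
solutions of the focusing nonlinear Schr\"odinger equation, \emph{Nonlinearity}
\textbf{32} (2019), 1929--1966.

\end{thebibliography}

\end{document}
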